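\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Om}{\langle\Omega\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\wW}{\widetilde W}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sharp decay for a Zakharov type system]{Sharp decay and scattering for a Zakharov type system in the full short range regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three dimensional wave-Schr\"odinger systems in which the wave is driven by $|\nabla|^{1+\g}|u|^2$. They connect the Yukawa system ($\g=-1$) to the Zakharov system ($\g=1$). For every $\g\in(-1,1]$ we prove that smooth localized data, with a small Schr\"odinger part and a wave part of any size, lead to global solutions which scatter and decay at the linear rates $t^{-3/2}$ and $t^{-1}$. The lower limit on $\g$, the two rates, and the powers of the spatial weights are optimal. The rate $t^{-3/2}$ is new also for the Zakharov system.
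\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and main result}
Let $\Lambda=\sqrt{-\Delta}$, $\Box=-\partial_t^2+\Delta$ and $-1\le\g\le1$. This paper concerns the Cauchy problem for
\begin{equation}\label{Z}
\left\{\begin{array}{l}
i\partial_tu+\Delta u=nu,\\[3pt]
\Box n=\Lambda^{1+\g}|u|^2,
\end{array}\right.
\qquad (u,n,\partial_tn)|_{t=0}=(u_0,n_0,n_1),
\end{equation}
with $u:\R\times\R^3\to\C$ and $n:\R\times\R^3\to\R$. Beck, Pusateri, Sosoe and Wong \cite{BPSW} proved that, if $0<\g\le1$, small, smooth and localized data give global scattering solutions. Their decay bounds are $t^{-1}$ for $n$ and $t^{-1-\alpha}$ for $u$, with $0<\alpha<\min(1/6,\g/2)$. They raised the problem of lowering $\g$ towards $-1$. We reach every $\g>-1$, obtain the exact rate for $u$, and remove the smallness of the wave data. We write $\partial=(\partial_t,\nabla)$, $\jb x=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^3)}$.

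\begin{theorem}\label{main}
Let $-1<\g\le1$, $0<\lambda\le1/2$ and $M>0$, and let $N\ge10/\lambda$ be an integer. There are $\e_0,C,c>0$, depending only on these parameters, with the following property. If
\begin{align}
\label{datau}
\e&:=\|u_0\|_{H^{N+1}}+\|\jb x^{3/2+\lambda}u_0\|_2\le\e_0,\\
\label{datan}
\eta&:=\|n_0\|_{H^N}+\|n_1\|_{H^{N-1}}+\|\jb x^{1+\lambda}(\nabla n_0,n_1)\|_2\le M,
\end{align}
then \eqref{Z} has a unique solution with $(u,n,\partial_tn)\in C([0,\infty);H^{N+1}\times H^N\times H^{N-1})$, and
\begin{equation}\label{decay}
\|u(t)\|_\infty\le C\e(1+t)^{-3/2},\qquad \|n(t)\|_\infty\le C(\eta+\e^2)(1+t)^{-1}.
\end{equation}
There are $u_+\in H^N$ and a solution $n_+$ of $\Box n_+=0$ such that
\begin{equation}\label{scat}
\|u(t)-e^{it\Delta}u_+\|_{H^N}+\|\partial(n-n_+)(t)\|_{H^{N-1}}\le C\e(1+t)^{-c}.
\end{equation}
If $\g\ge0$, the same bound holds for $\|(n-n_+)(t)\|_2$. Finally, there is a bounded continuous function $v_+$ with $\|v_+\|_2=\|u_0\|_2$ such that
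\begin{equation}\label{asym}
\sup_x\Big|u(t,x)-(1+t)^{-3/2}e^{\frac{i|x|^2}{4(1+t)}}\,v_+\Big(\frac x{1+t}\Big)\Big|\le C\e(1+t)^{-3/2-c}.
\end{equation}
\end{theorem}

Negative times follow by time reversal. The choice $\lambda=1/2$, $N=20$ is allowed for every $\g$, and the hypotheses are then weaker than those of \cite{BPSW} with the same $N$. We have not tried to minimize $N$.

By \eqref{asym}, the rate $t^{-3/2}$ is attained whenever $u_0\ne0$. The rate $t^{-1}$ is attained by free waves, which are the solutions with $u_0=0$. Some restriction on the size of $u_0$ is needed, as the standing waves of the Zakharov system show. The strict inequalities $\g>-1$ and $\lambda>0$ are needed as well.

\begin{theorem}\label{ends}
{\rm(i)} Let $\g=-1$, and suppose that $0<\e<\infty$ and $\eta<\infty$. No global solution in the class of Theorem \ref{main} satisfies both $\sup_t(1+t)^{3/2}\|u(t)\|_\infty<\infty$ and $\|u(t)-e^{it\Delta}u_+\|_2\to0$ for some $u_+\in L^2$.

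{\rm(ii)} Let $-1<\g\le1$ and $N\ge20$. The first bound in \eqref{decay} fails if the weight in \eqref{datau} is replaced by $\jb x^{3/2}$. The second fails if the weight in \eqref{datan} is replaced by $\jb x$.
\end{theorem}

\subsection{Motivation and previous results}

\subsubsection{The Zakharov system}
For $\g=1$, \eqref{Z} is Zakharov's model of Langmuir turbulence \cite{Zak}. Small solutions in the energy space are global by Bourgain and Colliander \cite{BC}. Solutions with prescribed free behavior at infinity were constructed by Ozawa and Tsutsumi \cite{OT2}, Shimomura \cite{Sh1}, and Ginibre and Velo \cite{GV2}.

For the Cauchy problem, Guo and Nakanishi \cite{GN} proved scattering for small radial data in the energy space. Radial symmetry was relaxed to angular regularity in \cite{GLNW,Guo}. These results do not give pointwise rates. Hani, Pusateri and Shatah \cite{HPS} treated small localized data and obtained the rate $t^{-1}$ for $n$ and almost $t^{-7/6}$ for $u$. The papers \cite{HPS,BPSW} are the closest to ours, and we know of no better published rate for the Cauchy problem.

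\subsubsection{Parameter range}
Kato and Tojo \cite{KT} extended the radial theorem of \cite{GN} to $1/2\le\g\le1$. We know of no earlier scattering theorem for the Cauchy problem with $-1<\g\le0$.

The threshold is suggested by scaling. A density $|u|^2=t^{-3}\rho(x/t)$ generates a field of size $t^{-2-\g}$ inside the light cone, and this is integrable in time exactly when $\g>-1$. At $\g=-1$ the problem is long range; modified wave operators were constructed in \cite{GV1,Sh2}.

\subsubsection{Techniques}
We work in the self-similar variable $y=x/t$, as is usual in long range scattering \cite{HN,GV1}. The difficulty is that $n$ has the nonintegrable size $t^{-1}$ near the sphere $|y|=1$. The argument of \cite{BPSW} relies on the null structure of the source and on two weights for the Schr\"odinger profile. We use no null structure, and globally we propagate only slightly more than half a derivative in $y$. Together with slightly more than one angular derivative, this controls the $L^\infty$ norm away from $y=0$, by a radial Sobolev inequality of Strauss type \cite{St}. Angular regularity was used for the Zakharov system, through Strichartz estimates, in \cite{GLNW}.

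Near $y=0$ we use the vector field $t^2\partial_t$, taken at fixed $y$. It is the pseudoconformal vector field of the Schr\"odinger equation, and it acts on $n$ as $t$ times the scaling field of the wave equation \cite{Kl}. This is a physical space counterpart of the pseudo-scaling identity of \cite{HPS,BPSW}. We also use a smoothing estimate in the sense of Kato \cite{Ka}, and differentiation in time to avoid a loss of derivatives, as in \cite{OT1}. The proof of Theorem \ref{ends}(i) follows the classical argument of Glassey \cite{Gl}.

\section{Preliminary setup}

We translate time so that \emph{the data are given at $t=1$}, and set
\[
u(t,x)=t^{-3/2}e^{i|x|^2/4t}\,v(t,x/t),\qquad W(t,y)=n(t,ty).
\]
The Schr\"odinger equation becomes
\begin{equation}\label{eqv}
Lv=Wv,\qquad L:=i\partial_t+t^{-2}\Delta_y .
\end{equation}
With $E(t)=e^{i\Delta/t}$ we have $i\partial_t(E(t)z)=E(t)Lz$. With $S=t\partial_t+x\cdot\nabla$ we have
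\[
\partial_t(t^2W)=t\wW,\qquad \wW(t,y):=(2n+Sn)(t,ty).
\]

Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\mu>0$ let $P_{\le\mu}$ be the multiplier with symbol $\varphi(\xi/\mu)$, and let $P_\mu=P_{\le\mu}-P_{\le\mu/2}$ and $P_{>\mu}=1-P_{\le\mu}$. Sums over frequencies are dyadic. A frequency $\mu$ in $x$ corresponds to the frequency $R=t\mu$ in $y$.

The operator $\Om=(1-\Delta_{\Sp})^{1/2}$ commutes with radial functions and with radial Fourier multipliers. We write
\[
\|h\|_{H^{r,\beta}}=\|\Om^\beta h\|_{H^r},\qquad |h|_{(\beta)}(x)=\big\|h(|x|\,\cdot)\big\|_{H^\beta(\Sp)} .
\]
Thus $|h|_{(\beta)}$ is a radial function whose $L^2$ norm is a constant times $\|\Om^\beta h\|_2$. We also fix smooth radial cutoffs $\chi_0$ and $\chi$. The first equals $1$ for $|y|\le1/4$ and $0$ for $|y|\ge1/3$. The second equals $1$ for $|y|\le1/2$ and $0$ for $|y|\ge3/4$.

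\subsection{Norms and a priori bounds}\label{secnorms}
Our parameters are
\begin{gather*}
\delta=10^{-5}\min(1+\g,\lambda),\qquad \theta=100\delta,\qquad \kappa=100\theta\le\tfrac1{20},\\
a=\tfrac12+5\theta,\qquad \alpha=\tfrac12+\delta,\qquad b=1+\delta,\qquad \sigma=\tfrac32+\delta,\qquad \sigma_0=\tfrac32+\tfrac\delta2 .
\end{gather*}
Implicit constants may depend on $\g,\lambda,N$. Note that $N\ge20$.

Let $\cC$ be the space of real functions in $C([1,\infty);H^N)\cap C^1([1,\infty);H^{N-1})$. Put
\begin{gather*}
\omega=1+\mu\big||x|-t\big|,\qquad m=m(t,\mu)=\min\{\mu^\kappa(t\mu)^{1/2},\ \mu^\kappa,\ \mu^{-2}\},\\
[\phi]_{t,\mu}=\|\omega^{1+\theta}\partial\phi(t)\|_2+\|\omega^\kappa\partial\Om^b\phi(t)\|_2+\|\omega^\theta\nabla S\phi(t)\|_2 .
\end{gather*}
The norms for the two components are
\begin{align*}
\|n\|_Y&=\sup_{t\ge1}\Big(\|\partial n(t)\|_{H^{N-1}}+\sup_{\mu\in2^{\mathbb Z}}\frac{[P_\mu n]_{t,\mu}}{\mu^{1/2}m(t,\mu)}\Big),\\
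\|u\|_X&=\sup_{t\ge1}\Big(t^{-\delta}\|u\|_{H^{N+1}}+t^{-\delta}\|yv\|_2+\|\jb yv\|_\infty+\|v\|_{H^a}+\|v\|_{H^{\alpha,b}}
+\sup_{R\ge1}\frac{R^{3/2}\|P_Rv\|_2}{(1+t/R)^2}\Big).
\end{align*}

For $n\in\cC$, the linear equation $i\partial_tu+\Delta u=nu$, $u(1)=u_0\in H^{N+1}$, has a unique solution in $C_tH^N$, and $\|u(t)\|_2$ is constant. Its time derivative $\dot u$ solves
\begin{equation}\label{udot}
(i\partial_t+\Delta-n)\dot u=(\partial_tn)u,\qquad \dot u(1)\in H^{N-1},\qquad \Delta u=nu-i\dot u .
\end{equation}
Hence $\dot u\in C_tH^{N-1}$ and $u\in C_tH^{N+1}$. Theorem \ref{main} will follow from two estimates.

\begin{proposition}\label{propn}
Let $u\in C_tH^{N+1}$, and let $n$ solve $\Box n=\Lambda^{1+\g}|u|^2$ with data $(n_0,n_1)$. Then $\|n\|_Y\le C_0(\eta+\|u\|_X^2)$, where $C_0=C_0(\g,\lambda,N)$.
\end{proposition}

\begin{proposition}\label{propu}
Let $n\in\cC$ satisfy $\|n\|_Y\le K$, and let $u$ solve $i\partial_tu+\Delta u=nu$ with data $u_0$. Then $\|u\|_X\le C_1(K)\,\e$. No smallness of $K$ is required.
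\end{proposition}

\subsection{Strategy of the proof}
Proposition \ref{propn} is proved in Section \ref{secn}. The bound on $v$ in $H^a$, with $a>1/2$, is what localizes the wave at the cone with a weight of power greater than $1$. The condition $\g>-1$ gives the factor $\mu^\kappa$ at low frequencies.

Proposition \ref{propu} is proved in Section \ref{secu}. We split $W$ into a part which is integrable in time and a part supported in a thin shell around $|y|=1$. A Schr\"odinger wave cannot stay in that shell for long, so the second part also has a summable effect over dyadic time intervals. This bounds $v$ in $H^a$ and $H^{\alpha,b}$. We then apply the same estimates to $t^2\partial_tv$, and use the equation to gain one derivative near $y=0$.

\subsection{Frequency localization and products}
Call a positive weight $\varpi$ \emph{$\mu$-admissible} if $\varpi(x)\le C\varpi(x')\jb{\mu(x-x')}^C$. Fixed real powers of $\omega$, of $\jb{\mu x}$, and of $1+\mu s+\mu|x|$ with $s\ge0$ are uniformly admissible. So are powers of $\jb x$ when $\mu\gtrsim1$.

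For Schwartz $k$, convolution with $\mu^3k(\mu\,\cdot)$ obeys Young's inequalities with such weights. Thus, if $h$ has frequencies $\lesssim\mu$, then
\[
\|\varpi\nabla h\|_2\lesssim\mu\|\varpi h\|_2,\qquad \|\varpi h\|_\infty\lesssim\mu^{3/2}\|\varpi h\|_2 .
\]
If $h$ has frequencies $\sim\mu$, then also $\mu\|\varpi h\|_2\lesssim\|\varpi\nabla h\|_2$ and $\|\varpi\Lambda^rh\|_2\lesssim\mu^r\|\varpi h\|_2$. We use these Bernstein inequalities freely.

\begin{lemma}
If $\varpi$ is radial and $\mu$-admissible, $h$ has frequencies $\lesssim\mu$, and $\beta\ge0$, then
\begin{align}
\label{ang}
\|\varpi\Om^bh\|_2&\lesssim\|\varpi\jb{\mu x}^bh\|_2,\\
\label{rad}
\varpi(x)|h|_{(\beta)}(x)&\lesssim\mu^{3/2}\jb{\mu x}^{-1}\|\varpi\Om^\beta h\|_2 .
\end{align}
For arbitrary $h$, $\mu\le1$ and $0\le p<3/2$,
\begin{equation}\label{low}
\|\jb{\mu x}^pP_\mu h\|_2\lesssim\mu^p\|\jb x^ph\|_2 .
\end{equation}
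\end{lemma}

\begin{proof}
Since $|h|_{(2)}\lesssim\sum_{j\le2}|x|^j|\nabla^jh|_{(0)}$, we have $\|\varpi\jb{\mu x}^{b-2}|h|_{(2)}\|_2\lesssim\|\varpi\jb{\mu x}^bh\|_2$. Now \eqref{ang} follows from $|h|_{(b)}\le|h|_{(0)}^{1-b/2}|h|_{(2)}^{b/2}$ and H\"older's inequality.

In \eqref{rad} we may take $\beta=0$. For $|x|\le2/\mu$ it is Bernstein's inequality. For $|x|=\ell\ge2/\mu$, the one dimensional Sobolev inequality gives
\[
|h|_{(0)}^2(\ell)\lesssim\mu\int_{\ell-1/\mu}^{\ell}\big(|h|_{(0)}^2+\mu^{-2}|\nabla h|_{(0)}^2\big)\,d\ell'\lesssim\mu\,\ell^{-2}\varpi(x)^{-2}\|\varpi h\|_2^2 .
\]

For \eqref{low}, split $h$ at $|x|=1/\mu$. On the outer part, $\jb{\mu x}^p\lesssim\mu^p|x|^p$. The inner part contributes $\lesssim\mu^{3/2}\|h\|_{L^1(|x|\le1/\mu)}\lesssim\mu^p\|\jb x^ph\|_2$.
\end{proof}

\begin{lemma}
Let $1/2<r<1$ and $\beta\in\{0,b\}$. Then
\begin{align}
\label{strauss}
\big\||y|\,|h|_{(\beta)}\big\|_\infty&\lesssim\|h\|_{H^{r,\beta}},\\
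\label{pext}
\|(1-\chi)Vh\|_{H^{r,\beta}}&\lesssim\|V\|_{H^{r,b}}\|h\|_{H^{r,\beta}},\\
\label{pmult}
\|Vh\|_{H^\alpha}&\lesssim\|V\|_{H^\alpha}\big(\|\chi_0h\|_{H^{\sigma_0}}+\|h\|_{H^{\alpha,b}}\big).
\end{align}
If $Z$ is one of $H^\alpha,H^a,H^{\sigma_0},H^{\alpha,b}$, then
\begin{equation}\label{pint}
\|\chi Vh\|_Z\lesssim\|\chi V\|_{H^{3/2+3\delta}}\|h\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Write $h_1=P_{\le1}h$ and $h_R=P_Rh$ for $R\ge2$. Summing \eqref{rad} gives
\begin{equation}\label{lowsum}
|P_{\le R}h|_{(\beta)}\lesssim R\jb{Ry}^{-1}\|h\|_{H^{r,\beta}}\qquad(R\ge1),
\end{equation}
and \eqref{strauss} follows.

Since $b>1$, on each sphere we have $|h|\lesssim|h|_{(b)}$ and $|Vh|_{(\beta)}\lesssim|V|_{(b)}|h|_{(\beta)}$. Decompose
\[
Vh=\sum_{R\ge1}V_RP_{\le R}h+\sum_{R\ge2}h_RP_{\le R/2}V .
\]
The terms with index $R$ have frequencies $\lesssim R$. For a radial kernel $k$, averaging over rotations gives $|k*h|_{(\beta)}\le|k|*|h|_{(\beta)}$. As $r>0$, it follows that
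\begin{equation}\label{para}
\|Vh\|_{H^{r,\beta}}\lesssim\Big(\sum_{R\ge1}R^{2r}\big\||V_R|_{(b)}|P_{\le R}h|_{(\beta)}\big\|_2^2\Big)^{1/2}+\big\||V|_{(b)}\big\|_\infty\|h\|_{H^{r,\beta}},
\end{equation}
and that the first term is $\lesssim\|V\|_{H^{r,b}}\||h|_{(\beta)}\|_\infty$.

In \eqref{pext} we can attach to both factors a smooth radial cutoff vanishing near $0$. So \eqref{pext} follows from \eqref{para} and \eqref{strauss}. It holds equally with $\chi_0$ in place of $\chi$. Exchanging the two factors then bounds $(1-\chi_0)Vh$ in \eqref{pmult}. The remaining part of \eqref{pmult}, and the first three cases of \eqref{pint}, follow from the usual rule $H^q\cdot H^{q'}\subset H^{q'}$ for $q>3/2$ and $0\le q'\le q$.

For $Z=H^{\alpha,b}$, rename $\chi V$ as $V$ and assume $\|V\|_{H^{3/2+3\delta}}=1$. Since $V$ is supported in the unit ball, $\|\jb yV_R\|_2\lesssim R^{-3/2-3\delta}$. By \eqref{ang},
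\[
\big\|R\jb{Ry}^{-1}|V_R|_{(b)}\big\|_2\lesssim R^b\|\jb yV_R\|_2\lesssim R^{-\alpha-\delta}.
\]
With \eqref{lowsum}, this bounds the first term of \eqref{para}. By \eqref{rad} with $\varpi=\jb{Ry}^{-1}$, it also gives $\||V_R|_{(b)}\|_\infty\lesssim R^{1/2-\alpha-\delta}$. This is summable in $R$ and bounds the second term.
\end{proof}

\section{Estimates for $n$}\label{secn}

\subsection{Weighted estimates}
We begin with free waves.

\begin{lemma}\label{free}
Let $\Box\phi=0$, let $\phi$ have frequencies $\sim\mu$, and let $1\le s\le t$. With $\varpi=1+\mu s+\mu|x|$,
\[
[\phi]_{t,\mu}\lesssim\|\varpi^{1+\theta}\partial\phi(s)\|_2+\|\varpi^\kappa\partial\Om^b\phi(s)\|_2\lesssim\|\varpi^{1+2\kappa}\partial\phi(s)\|_2 .
\]
\end{lemma}

\begin{proof}
For any free wave $\psi$, $\partial\psi(t)$ is obtained from $\partial\psi(s)$ by the operators $\cos((t-s)\Lambda)$ and $\partial_j\Lambda^{-1}\sin((t-s)\Lambda)$. These are bounded on $L^2$, and their kernels are supported on $|x|=t-s$. Hence, for $\ell\ge0$,
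\[
\|\partial\psi(t)\|_{L^2(||x|-(t-s)|>\ell)}\lesssim\|\partial\psi(s)\|_{L^2(|x|>\ell)} .
\]
Square this and integrate in $\ell$ against the derivative of $(1+\mu s+\mu\ell)^{2p}$. Since $||x|-t|\le s+||x|-(t-s)|$, we obtain
\[
\|\omega^p\partial\psi(t)\|_2\lesssim\|\varpi^p\partial\psi(s)\|_2\qquad(p\ge0).
\]
Apply this to the free waves $\phi$, $\Om^b\phi$ and $S\phi$. Because $\partial_t^2\phi=\Delta\phi$, at time $s$ we have
\[
|\partial S\phi|\lesssim|\partial\phi|+\mu^{-1}\varpi|\nabla\partial\phi| .
\]
This proves the first inequality. The second follows from \eqref{ang} and $\kappa+b\le1+2\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propn}]
Write $n(t)=\phi^0(t)+\int_1^t\phi^s(t)\,ds$. Here $\phi^0$ is the free wave with data $(n_0,n_1)$, and $\phi^s$ is the free wave with data $(0,-\Lambda^{1+\g}|u(s)|^2)$ at time $s$. Since $\phi^t(t)=0$, both $\partial$ and $S$ pass under the integral.

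\smallskip\noindent\emph{The free part.}
Its $H^{N-1}$ energy is conserved. For $\mu\le1$, Lemma \ref{free} and \eqref{low} give
\[
[P_\mu\phi^0]_{t,\mu}\lesssim\mu^{1+2\kappa}\eta\le\mu^{1/2}m\,\eta .
\]
For $\mu\ge1$, interpolate between the weighted norm and the Sobolev norm in \eqref{datan}. Since $(N-1)(\lambda-2\kappa)/(1+\lambda)\ge5$, this gives $[P_\mu\phi^0]_{t,\mu}\lesssim\mu^{1+2\kappa-5}\eta\le\mu^{1/2}m\,\eta$.

\smallskip\noindent\emph{Bounds on the density.}
For the integral we may assume $\|u\|_X=1$. Since $0\le1+\g\le2$,
\begin{equation}\label{source}
\|\Lambda^{1+\g}|u|^2\|_{H^{N-1}}\lesssim\||u|^2\|_{H^{N+1}}\lesssim\|u\|_\infty\|u\|_{H^{N+1}}\lesssim s^{-3/2+\delta}.
\end{equation}
This bounds the $H^{N-1}$ energy. Let $\rho=|v(s)|^2$ and $R=s\mu$. We claim that
\begin{gather}
\label{rho1}
\|\jb y^2\rho\|_2\lesssim s^\delta,\qquad \|\jb y\Om^b\rho\|_2\lesssim1,\qquad \|\jb yP_R\rho\|_2\lesssim R^{-a}\quad(R\ge1),\\
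\label{rho2}
\|\jb yP_R\rho\|_2\lesssim R^{-3/2},\qquad \|P_R\rho\|_2\lesssim s^\delta\mu^{-N-1}\qquad(\mu\ge1).
\end{gather}
The first bound is immediate, and the last follows from \eqref{source}. The second follows from the Moser inequality $|\rho|_{(b)}\lesssim\|v(|y|\,\cdot)\|_{L^\infty(\Sp)}|v|_{(b)}$. For the other two, note that $P_R(|P_{\le R/16}v|^2)=0$. Therefore
\[
\|\jb yP_R\rho\|_2\lesssim\|\jb yv\|_\infty\|P_{>R/16}v\|_2\qquad(R\ge1).
\]
Now use the $H^a$ norm of $v$ or, when $R\ge s$, the last term of the $X$ norm.

\smallskip\noindent\emph{The Duhamel part.}
By Lemma \ref{free} and scaling, $[P_\mu\phi^s]_{t,\mu}\lesssim\mu^{1+\g}s^{-3/2}Q$, where
\[
Q=\|\varpi^{1+\theta}P_R\rho\|_2+\|\varpi^\kappa\Om^bP_R\rho\|_2\lesssim\|\varpi^{1+2\kappa}P_R\rho\|_2,\qquad \varpi=1+R+R|y| .
\]
Suppose first that $\mu\le1$. If $R\le1$, then $Q\lesssim Rs^\delta$ by \eqref{low} and \eqref{rho1}. If $R\ge1$, then $\varpi\sim R\jb y$, and interpolation in \eqref{rho1} gives
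\[
Q\lesssim R^{1+\theta-a(1-\theta)}s^\delta+R^\kappa\lesssim R^{1/2-3\theta}s^\delta .
\]
Changing variables from $s$ to $R$, we obtain
\begin{align*}
\int_1^t[P_\mu\phi^s]_{t,\mu}\,ds&\lesssim\mu^{1+\g-\delta}\mu^{1/2}\int_0^{t\mu}R^{-3/2+\delta}\min(R,R^{1/2-3\theta})\,dR\\
&\lesssim\mu^{1+\g-\delta}\mu^{1/2}\min(1,t\mu)^{1/2}\le\mu^{1/2}m,
\end{align*}
because $1+\g-\delta\ge\kappa$.

Suppose next that $\mu\ge1$. Since $1+2\kappa\le11/10$, H\"older's inequality, \eqref{rho1} and \eqref{rho2} give
\[
Q\lesssim R^{11/10}\|\jb yP_R\rho\|_2^{1/2}\|\jb y^2P_R\rho\|_2^{3/10}\|P_R\rho\|_2^{1/5}\lesssim(s\mu)^{7/20}s^\delta\mu^{-21/5}.
\]
The time integral converges and is $\lesssim\mu^{2+7/20-21/5}\le\mu^{-3/2}=\mu^{1/2}m$.
\end{proof}

\subsection{Decay estimate}

\begin{lemma}\label{ndecay}
For $n\in\cC$ we have $\|n(t)\|_\infty+\|\partial n(t)\|_\infty\lesssim t^{-1}\|n\|_Y$.
\end{lemma}

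\begin{proof}
Let $\|n\|_Y=1$, and let $h$ be $P_\mu n(t)$ or $\mu^{-1}P_\mu\partial_tn(t)$. Then $\|\omega h\|_2+\|\Om^bh\|_2\lesssim\mu^{-1/2}m$. For $|x|\ge t/2$, \eqref{rad} gives $|h|\lesssim|h|_{(b)}\lesssim t^{-1}m$. For $|x|\le t/2$ we have $\omega\gtrsim t\mu$, and the weighted Bernstein inequality gives the same bound. Finally, $\sum_\mu(1+\mu)m\lesssim1$.
\end{proof}

\section{Estimates for $u$}\label{secu}

In this section $n\in\cC$ satisfies $\|n\|_Y\le K$, and implicit constants may also depend on $K$. Since $W$ is real and bounded, \eqref{eqv} defines a unitary evolution on $L^2$. Also $W\in C_tH^2$, with norm controlled by $K$ on bounded time intervals.

\subsection{Decomposition of the potential}
Let
\[
\cA_t=\big\{y:\ \big||y|-1\big|\le\tfrac12t^{-3/4}\big\}.
\]

\begin{lemma}\label{pot}
We have
\begin{equation}\label{Wint}
\|\chi W(t)\|_{H^{3/2+3\delta}}\lesssim t^{-1-\delta}.
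\end{equation}
If $(V,r,\beta)$ is one of $(W,a,b)$, $(W,\alpha,b)$, $(\wW,\alpha,0)$, then $V=V^\flat+V^\sharp$, where $V^\sharp(t)$ is supported in $\cA_t$ and
\begin{equation}\label{split}
\|V^\flat(t)\|_{H^{r,\beta}}\lesssim t^{-1-\delta},\qquad \|V^\sharp(t)\|_{H^{r,\beta}}\lesssim t^{r-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=\sum_\mu V_\mu$, where $V_\mu$ is formed from $P_\mu n$ as $V$ is formed from $n$. It has frequencies $\sim R=t\mu$, and $\omega=1+R||y|-1|$ in the variable $y$. Rescaling the $Y$ norm gives
\begin{equation}\label{Vmu}
\|\omega^{1+\theta}W_\mu\|_2+\|\omega^p\Om^\beta V_\mu\|_2\lesssim t^{-1}R^{-1/2}m\lesssim t^{-1}\jb R^{-1/2}\min(\mu^\kappa,\mu^{-2}).
\end{equation}
Here $p=\kappa$ if $V=W$, and $p=\theta$ if $V=\wW$. In all three cases
\begin{equation}\label{room}
p/8\ge r-\tfrac12+\delta .
\end{equation}

On the support of $\chi$ we have $\omega\gtrsim\jb R$. Interpolation between $L^2$ and $H^2$ gives
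\[
\|\chi W_\mu\|_{H^{3/2+3\delta}}\lesssim t^{-1}\jb R^{3\delta-\theta}\min(\mu^\kappa,\mu^{-2})\le t^{-1-\delta}\mu^{-\delta}\min(\mu^\kappa,\mu^{-2}).
\]
Summing over $\mu$ proves \eqref{Wint}.

Take $\psi\in C_c^\infty((-\frac12,\frac12))$ equal to $1$ on $[-\frac14,\frac14]$, and put
\[
\psi_t(y)=\psi\big(t^{3/4}(|y|-1)\big),\qquad V^\sharp=\psi_t\sum_{\mu>t^{-1/8}}V_\mu,\qquad V^\flat=V-V^\sharp .
\]
By \eqref{Vmu}, the terms with $\mu\le t^{-1/8}$ contribute $\lesssim t^{r-3/2-\kappa/8}$ to the norm of $V^\flat$. If $\mu>t^{-1/8}$, then $|\nabla\psi_t|\lesssim R$, and $\omega\gtrsim t^{1/8}$ on the support of $1-\psi_t$. Interpolation between $H^{0,\beta}$ and $H^{1,\beta}$ therefore gives
\[
\|\psi_tV_\mu\|_{H^{r,\beta}}+t^{p/8}\|(1-\psi_t)V_\mu\|_{H^{r,\beta}}\lesssim t^{r-3/2}\mu^{r-1/2}\min(\mu^\kappa,\mu^{-2}).
\]
Sum over $\mu$ and use \eqref{room}.
\end{proof}

\subsection{Estimates across the light cone}
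We use Landau's bound \cite{La} for Bessel functions: $|J_\nu(\zeta)|\le C\zeta^{-1/3}$ for all $\nu,\zeta>0$, with an absolute constant $C$.

\begin{lemma}\label{smooth}
Let $T\ge1$, let $I\subset[T,2T]$ be an interval, and let $F(s)$ be supported in $\cA_T$ for $s\in I$. For $0\le r<1$ and $\beta\ge0$,
\[
\Big\|\int_IE(s)F(s)\,ds\Big\|_{H^{r,\beta}}\lesssim T^{11/24}\|F\|_{L^2(I;H^{r,\beta})} .
\]
\end{lemma}

\begin{proof}
Since $\Om$ preserves the support condition, we may take $\beta=0$. The operator on $L^2(\Sp)$ with kernel $e^{\pm i\zeta\,\Theta\cdot\Theta'}$ acts on spherical harmonics of degree $j$ as multiplication by $(2\pi)^{3/2}(\pm i)^j\zeta^{-1/2}J_{j+1/2}(\zeta)$. Its norm is thus $\lesssim\zeta^{-5/6}$.

Write the kernel $(4\pi i\tau)^{-3/2}e^{i|y-y'|^2/4\tau}$ of $e^{i\tau\Delta}$ in polar coordinates. For $y,y'\in\cA_T$ the angular part is the operator above, with $\zeta=|y||y'|/(2|\tau|)\sim|\tau|^{-1}$. The radial variables range over an interval of length $T^{-3/4}$. Hence
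\[
\|\mathbf 1_{\cA_T}e^{i\tau\Delta}\mathbf 1_{\cA_T}\|_{L^2\to L^2}\lesssim T^{-3/4}|\tau|^{-2/3}.
\]
For $s,s'\in I$ we have $|1/s-1/s'|\sim T^{-2}|s-s'|$. By Schur's test,
\[
\Big\|\int_IEF\,ds\Big\|_2^2\lesssim T^{7/12}\iint_{I^2}|s-s'|^{-2/3}\|F(s)\|_2\|F(s')\|_2\,ds\,ds'\lesssim T^{11/12}\|F\|^2_{L^2(I;L^2)} .
\]
This is the case $r=0$, and it holds equally for any translate of $\cA_T$.

For $k\in\R^3$, the difference $F(s,\cdot+k)-F(s,\cdot)$ is a sum of two disjointly supported functions, each supported in a fixed translate of $\cA_T$. So the $L^2$ estimate holds for this difference, uniformly in $k$. Squaring and integrating against $|k|^{-3-2r}dk$ gives the estimate in $\dot H^r$.
\end{proof}

\begin{lemma}\label{flow}
Let $Z=H^{r,\beta}$ be one of $H^a,H^\alpha,H^{\alpha,b}$, and let $I\subset[T,2T]$ be an interval, $T\ge1$. Then
\begin{align}
\label{fixed}
\|W(t)h\|_Z&\lesssim t^{r-3/2}\|h\|_Z,\\
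\label{block}
\Big\|\int_IEWz\,ds\Big\|_Z&\lesssim T^{-\delta}\sup_I\|z\|_Z,\\
\label{block2}
\Big\|\int_IsE\wW z\,ds\Big\|_{H^\alpha}&\lesssim T^{1-\delta}\sup_I\big(\|\chi_0z\|_{H^{\sigma_0}}+\|z\|_{H^{\alpha,b}}\big).
\end{align}
If $z\in C_tL^2$ solves $Lz=Wz+F$, with $z(1)\in Z$ and $F\in L^1_{\rm loc}Z$, then $z\in C_tZ$ and
\begin{equation}\label{prop}
\|z(t)\|_Z\lesssim\|z(1)\|_Z+\sum_{1\le T=2^j<t}\ \sup_{I\subset[T,\min(2T,t)]}\Big\|\int_IEF\,ds\Big\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Write $W=\chi W+(1-\chi)W^\flat+(1-\chi)W^\sharp$. By \eqref{pint}, \eqref{pext} and Lemma \ref{pot}, the first two terms are multipliers on $Z$ of norm $\lesssim t^{-1-\delta}$. The third has norm $\lesssim t^{r-3/2}$. This proves \eqref{fixed}.

For $s\in I$ the third term is supported in $\cA_T$. By Lemma \ref{smooth}, its contribution to \eqref{block} is
\[
\lesssim T^{11/24+1/2+r-3/2}\sup_I\|z\|_Z\le T^{-1/24+5\theta}\sup_I\|z\|_Z\le T^{-\delta}\sup_I\|z\|_Z .
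\]
The proof of \eqref{block2} is the same, using $\wW=\wW^\flat+\wW^\sharp$ and \eqref{pmult}.

By \eqref{fixed}, the Duhamel series converges in $C_tZ$ on bounded intervals. Its sum is $z$, by uniqueness in $L^2$. On $J=[T,\min(2T,t)]$ put
\[
d_T=\|z(T)\|_Z+\sup_{I\subset J}\Big\|\int_IEF\,ds\Big\|_Z .
\]
Duhamel's formula and \eqref{block} give $\sup_J\|z\|_Z\le d_T+CT^{-\delta}\sup_J\|z\|_Z$. For large $T$ it follows that
\[
\sup_J\|z\|_Z\le(1+C'T^{-\delta})\,d_T .
\]
For the finitely many other dyadic $T$, the same bound follows from \eqref{fixed} and Gronwall's inequality, after increasing $C'$. The product of the factors $1+C'T^{-\delta}$ converges, so iteration gives \eqref{prop}.
\end{proof}

\subsection{Estimates inside the light cone}
Let $D=H^\sigma\cap H^{\alpha,b}$, with the sum of the two norms. Recall that $\sigma=1+\alpha>\sigma_0$.

\begin{lemma}\label{inside}
If $Lz=Wz$ and $\|z(1)\|_D\le1$, then for all $t,R\ge1$,
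\[
\|\chi_0z(t)\|_{H^{\sigma_0}}\lesssim1,\qquad \|P_Rz(t)\|_2\lesssim R^{-3/2}(1+t/R)^2 .
\]
\end{lemma}

\begin{proof}
Let $A(t)$ be the supremum of $\|\chi_0z(s)\|_{H^{\sigma_0}}$ over $1\le s\le t$ and over \emph{all} solutions with $\|z(1)\|_D\le1$. Since $H^2$ multiplies $H^\sigma$, $A(t)$ is bounded in terms of $K$ and $t$. Put
\[
B(t)=\sup_{1\le s\le t}s^{-\delta}(1+A(s))\ge1 .
\]
By \eqref{prop}, all these solutions are bounded in $H^{\alpha,b}$ uniformly in time.

\smallskip\noindent\emph{Step 1: the pseudoconformal vector field.}
Fix $z$ and $R\ge1$, and let $z^R$ be the solution with data $P_{\le R}z(1)$. Then $\|z^R(1)\|_D\le1$ and $z^R\in C_tH^2\cap C^1_tL^2$. By unitarity,
\begin{equation}\label{approx}
\|z(t)-z^R(t)\|_2\lesssim R^{-\sigma}.
\end{equation}
Set
\begin{equation}\label{defw}
w=it^2\partial_tz^R=-\Delta z^R+t^2Wz^R\in C_tL^2 .
\end{equation}
Applying $i\partial_t$ to \eqref{defw} gives, in distributions,
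\[
Lw=Ww+it\wW z^R .
\]
Write $w=w_0+w_1$, where $w_0$ solves the homogeneous equation with data $w(1)$, and $w_1(1)=0$. Unitarity for $w_0$, and \eqref{prop} with \eqref{block2} for $w_1$, give
\begin{equation}\label{west}
\|w_0(t)\|_2\lesssim R^{2-\sigma},\qquad \|w_1(t)\|_{H^\alpha}\lesssim t^{1-\delta}(1+A(t))\le tB(t).
\end{equation}

\smallskip\noindent\emph{Step 2: an elliptic estimate.}
Let $\phi$ be one of $\chi_0$, $\partial_j\chi_0$, $\Delta\chi_0$. Since $\chi=1$ on the support of $\phi$, \eqref{defw} gives
\[
-\Delta(\phi z^R)=\phi w_0+\phi\,(w_1-t^2\chi Wz^R)-[\Delta,\phi]z^R .
\]
By \eqref{west}, \eqref{Wint} and \eqref{pint}, the three terms on the right are $O(R^{2-\sigma})$ in $L^2$, $O(tB(t))$ in $H^\alpha$, and $O(1)$ in $H^{\alpha-1}$, respectively. Apply $P_R$ and use \eqref{approx}. We obtain $\|P_R(\phi z)\|_2\lesssim B(t)R^{-\sigma}(1+t/R)$. We also have $\|P_R(\phi z)\|_2\lesssim R^{-\alpha}=R^{1-\sigma}$. Hence
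\begin{equation}\label{ell}
\|P_R(\phi z)(t)\|_2\lesssim B(t)R^{-\sigma}\min(1+t/R,\,R).
\end{equation}

\smallskip\noindent\emph{Step 3: propagation from time $R$.}
For $t\le R$, \eqref{ell} gives $\|P_R(\chi_0z)(t)\|_2\lesssim B(t)R^{-\sigma}$. For $t\ge R$ we integrate the equation
\[
L(\chi_0z)=(\chi W)\chi_0z+t^{-2}\big(2\nabla\cdot(z\nabla\chi_0)-z\Delta\chi_0\big)
\]
starting at time $R$. By \eqref{ell}, the last term contributes at most a constant times
\[
B(t)R^{-\sigma}\int_R^\infty\frac R{s^2}\min(s/R,R)\,ds= B(t)R^{-\sigma}(1+\log R).
\]
Thus, for all $t,R\ge1$,
\[
\|P_R(\chi_0z)(t)\|_2\lesssim B(t)R^{-\sigma}(1+\log R)+\int_1^t\|P_R(\chi W\chi_0z)(s)\|_2\,ds .
\]
Multiply by $R^{\sigma_0}$ and take the $\ell^2$ norm over dyadic $R$. Lower frequencies are controlled by the $L^2$ norm. By Minkowski's inequality, \eqref{pint} and \eqref{Wint},
\[
\|\chi_0z(t)\|_{H^{\sigma_0}}\lesssim B(t)+\int_1^ts^{-1-\delta}\|\chi_0z(s)\|_{H^{\sigma_0}}\,ds .
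\]
Gronwall's inequality gives $A(t)\le CB(t)$. For any $T_0\ge1$ we therefore have
\[
A(t)\le C(1+A(T_0))+CT_0^{-\delta}(1+A(t)).
\]
Choosing $T_0=T_0(K)$ large shows that $A$ and $B$ are bounded. This is the first assertion.

Now apply $P_R$ to \eqref{defw}, and use \eqref{approx}, \eqref{west}, and \eqref{fixed} with $Z=H^\alpha$. We get
\[
\|P_Rz\|_2\lesssim R^{-\sigma}+R^{-2-\alpha}t^{1+\delta}\lesssim R^{-3/2}(1+t/R)^2 .\qedhere
\]
\end{proof}

\subsection{Energy estimates and conclusion}

\begin{proof}[Proof of Proposition \ref{propu}]
By linearity we take $\e=1$. We first show that $v(1)=e^{-i|y|^2/4}u_0$ is bounded in $D$. If $h$ has frequencies $\lesssim\mu$ with $\mu\ge1$, then
\[
\|e^{-i|y|^2/4}h\|_{H^r}\lesssim\mu^r\|\jb y^rh\|_2\qquad(0\le r\le2),
\]
by interpolation between $r=0$ and $r=2$. With \eqref{ang} and $q=\alpha+b=3/2+2\delta$, this gives
\[
\|e^{-i|y|^2/4}h\|_D\lesssim\mu^q\|\jb y^qh\|_2 .
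\]
Since $(N+1)(\lambda-2\delta)/(3/2+\lambda)\ge4$, interpolation in \eqref{datau} gives $\|\jb y^qP_\mu u_0\|_2\lesssim\mu^{-4}$ for $\mu\ge1$. Also $\|\jb y^qP_{\le1}u_0\|_2\lesssim1$. Summation proves $\|v(1)\|_D\lesssim1$.

Lemmas \ref{flow} and \ref{inside} now bound the last three terms of the $X$ norm, as well as $\|\chi_0v\|_{H^{\sigma_0}}$. Sobolev's embedding near the origin, and \eqref{strauss} elsewhere, give $\|\jb yv\|_\infty\lesssim1$. In particular $\|u(t)\|_\infty\lesssim t^{-3/2}$.

Let $\cE=1+\|\dot u\|_{H^{N-1}}$. The last identity in \eqref{udot}, conservation of $\|u\|_2$ and interpolation give
\begin{gather*}
\|u\|_{H^{N+1}}\lesssim\cE,\qquad \|\dot u\|_{H^{N-2}}\lesssim\|u\|_{H^N}\lesssim\cE^{\frac N{N+1}},\\
\|\dot u\|_\infty\lesssim\|u\|_{W^{2,\infty}}\lesssim\|u\|_\infty^{5/6}\|u\|_{H^{N+1}}^{1/6}\lesssim t^{-5/4}\cE^{1/6}.
\end{gather*}
Since $n$ is real, the usual commutator and product estimates in \eqref{udot}, together with Lemma \ref{ndecay}, yield
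\begin{align*}
\frac{d\cE}{dt}&\lesssim\|\partial n\|_\infty\big(\|\dot u\|_{H^{N-2}}+\|u\|_{H^{N-1}}\big)+\|\partial n\|_{H^{N-1}}\big(\|\dot u\|_\infty+\|u\|_\infty\big)\\
&\lesssim t^{-1}\cE^{\frac N{N+1}} .
\end{align*}
Consequently
\begin{equation}\label{energy}
\|u(t)\|_{H^{N+1}}\lesssim(1+\log t)^{N+1}\lesssim t^\delta .
\end{equation}
Finally, $\frac d{dt}\|xu\|_2\le2\|\nabla u\|_2$, so $\|yv\|_2=t^{-1}\|xu\|_2\lesssim t^\delta$.
\end{proof}

\section{Proof of the theorems}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Existence and decay}
Given $n\in\cC$ with data $(n_0,n_1)$, let $u$ solve the linear Schr\"odinger equation with potential $n$ and data $u_0$. Let $\Phi(n)\in\cC$ solve $\Box\Phi(n)=\Lambda^{1+\g}|u|^2$ with data $(n_0,n_1)$. Set $K=C_0(M+1)$ and $\e_0=\min(1,C_1(K)^{-1})$. By Propositions \ref{propn} and \ref{propu}, $\Phi$ preserves the condition $\|n\|_Y\le K$. The free wave with data $(n_0,n_1)$ satisfies this condition.

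For $n,n'\in\cC$ with these data, put
\[
d_t(n,n')=\sup_{1\le s\le t}\big(\|n-n'\|_{H^N}+\|\partial_t(n-n')\|_{H^{N-1}}\big).
\]
On an interval $[1,T]$, Gronwall's inequality in $H^{N-1}$ bounds first $u-u'$ and then, by \eqref{udot}, $\dot u-\dot u'$. The last identity in \eqref{udot} gives $\|(u-u')(t)\|_{H^{N+1}}\le C_Td_t(n,n')$. Since $\Lambda^{1+\g}$ maps $H^{N+1}$ to $H^{N-1}$,
\begin{equation}\label{contr}
d_t(\Phi(n),\Phi(n'))\le C_T\int_1^td_s(n,n')\,ds\qquad(1\le t\le T).
\end{equation}
Here $C_T$ depends only on $T$, the data, and the norms of $n,n'$ in $\cC$ on $[1,T]$.

Hence the iterates of $\Phi$, starting from the free wave, converge on every bounded interval to a fixed point $n$. By weak lower semicontinuity, $\|n\|_Y\le K$. Inequality \eqref{contr} also gives uniqueness in the stated class. The two propositions now show that $\|u\|_X\lesssim\e$ and $\|n\|_Y\lesssim\eta+\e^2$. With Lemma \ref{ndecay}, this proves \eqref{decay}.

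\subsubsection{Asymptotic behavior}
By \eqref{block}, there is $v_+\in H^{\alpha,b}$ such that
\begin{equation}\label{conv}
\|E(t)v(t)-v_+\|_{H^{\alpha,b}}\lesssim\e t^{-\delta},\qquad \|v_+\|_2=\|u_0\|_2 .
\end{equation}
The function $E(t)^{-1}v_+$ solves $Lz=0$, so it corresponds to a free Schr\"odinger wave $e^{i(t-1)\Delta}u_+$. Thus $\|u(t)-e^{i(t-1)\Delta}u_+\|_2\lesssim\e t^{-\delta}$. Interpolating with \eqref{energy} on dyadic time intervals gives convergence in $H^N$ at a polynomial rate.

In the notation of Section \ref{secn}, let $n_+=\phi^0+\int_1^\infty\phi^s\,ds$. By \eqref{source},
\[
\|\partial(n-n_+)(t)\|_{H^{N-1}}\lesssim\e^2t^{-1/2+\delta}.
\]
If $\g\ge0$, then $\|(n-n_+)(t)\|_2\le\int_t^\infty\|\Lambda^\g|u|^2\|_2\,ds$ obeys the same bound. This proves \eqref{scat}.

Let $r=1/2+\delta/2$. The norm of $E(t)-1$ from $H^{\alpha,b}$ to $H^{r,b}$ is $\lesssim t^{-\delta/4}$. So \eqref{conv} gives $\|v(t)-v_+\|_{H^{r,b}}\lesssim\e t^{-\delta/4}$. By \eqref{strauss}, this bounds $v(t)-v_+$ pointwise for $|y|\ge1/4$. Near the origin we interpolate with the bound $\|\chi_0(v(t)-v_+)\|_{H^{\sigma_0}}\lesssim\e$, which follows from Lemma \ref{inside} and a weak limit. Hence $\|v(t)-v_+\|_\infty\lesssim\e t^{-c}$ for some $c>0$. In particular $v_+$ is bounded and continuous, and \eqref{asym} follows on translating time back. \qed

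\subsection{Proof of Theorem \ref{ends}}

\subsubsection{The endpoint $\g=-1$}
Suppose that such a solution exists, and place the data at $t=1$. Then $v(t)$ is bounded in $L^\infty$ and converges in $L^2$ to some $v_+\ne0$. So $\rho(t)=|v(t)|^2$ converges to $\rho_+=|v_+|^2$ in $L^{6/5}$, and $\rho_+\in L^2$.

Since $n_1\in L^{6/5}$, the free part of $n$ is bounded in $L^2$. Its contribution to $tW$ is therefore $O(t^{-1/2})$ in $L^2$. The rest of $tW$ equals
\[
-\int_{1/t}^1\frac{\sin((1-\tau)\Lambda)}\Lambda\big[\tau^{-3}\rho(t\tau,\cdot/\tau)\big]\,d\tau .
\]
Because $\Lambda^{-1}$ maps $L^{6/5}$ to $L^2$, the integrand is $O(\tau^{-1/2})$ in $L^2$. By dominated convergence, $tW\to-V$ in $L^2$, where
\[
V=\int_0^1\frac{\sin((1-\tau)\Lambda)}\Lambda\big[\tau^{-3}\rho_+(\cdot/\tau)\big]\,d\tau .
\]
For $\phi\in C_c^\infty$, \eqref{eqv} gives $it\frac d{dt}\langle v,\phi\rangle\to-\langle Vv_+,\phi\rangle$. As $\langle v,\phi\rangle$ is bounded, this limit must vanish. Hence $Vv_+=0$. On the other hand,
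\[
\int V\rho_+\,dy=\int_0^1(1-\tau)\Big\langle\frac{\sin((1-\tau)\Lambda)}{(1-\tau)\Lambda}\big[\tau^{-3}\rho_+(\cdot/\tau)\big],\rho_+\Big\rangle\,d\tau .
\]
The operator in this formula is a spherical mean. So the inner product is nonnegative, and it tends to $\|\rho_+\|_2^2>0$ as $\tau\to1$. The integral is positive, a contradiction.

\subsubsection{The endpoint weights}
Here the data are given at $t=0$. Suppose that the first bound in \eqref{decay} held with the weight $\jb x^{3/2}$. Apply it to the data $(\nu h,0,0)$ with $h\in C_c^\infty$, divide by $\nu$, and let $\nu\to0$. The corresponding $n$ is $O(\nu^2)$ by Theorem \ref{main}, so the bound passes to $e^{it\Delta}h$. Evaluating at $x=0$ and letting $t\to\infty$ gives
\[
\Big|\int h\,dx\Big|\lesssim\|h\|_{H^{N+1}}+\|\jb x^{3/2}h\|_2 .
\]
This fails for smooth truncations of $\jb x^{-3}/\log(2+\jb x)$.

For the second bound, write $x=(x',x_3)$ and take $u_0=0$, $n_0=0$, and
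\[
n_1(x)=\frac{\psi(x_3)}{\jb{x'}^2\log(2+\jb{x'})},\qquad 0\le\psi\in C_c^\infty(\R),\quad \psi(0)>0 .
\]
Then $n_1\in H^{N-1}$ and $\jb xn_1\in L^2$, while $n_1(\cdot,0)\notin L^1(\R^2)$. By Kirchhoff's formula and Fatou's lemma,
\[
t\,n(t,te_3)=\frac1{4\pi}\int_{|x-te_3|=t}n_1\,dS\longrightarrow\infty .
\]
The same holds for every positive multiple of $n_1$. \qed

\end{document}
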